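\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Fpu}{\mathbb{F}_{p}^{\times}}
\newcommand{\Zpu}{\mathbb{Z}_{p}^{\times}}
\newcommand{\OA}{{\rm O}(A)}
\newcommand{\OB}{{\rm O}(B)}
\newcommand{\OC}{{\rm O}(C)}
\newcommand{\GAOA}{G(A, {\rm O}(A))}
\newcommand{\gaoa}{G'(A, {\rm O}(A))}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short evaluation of equivariant Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma attached to a finite quadratic form a Gauss sum twisted by its orthogonal group,
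and evaluated it for cyclic forms, $p$-elementary forms and their direct sums.
We give a short proof of his theorem for odd $p$.
For $p$-elementary forms the sum is the trace of a matrix with at most three nonzero diagonal entries.
The product formula holds for each isometry separately, by completing a square.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(A,q)$ be a finite quadratic form with bilinear form $(\, ,\, )$, and put $e(z)=\exp(2\pi iz)$.
The classical Gauss sum $\sum_{x\in A}e((x,x))$ pairs each element of $A$ with itself.
Ma \cite{Ma} paired it instead with its whole orbit under the orthogonal group $\OA$,
and so obtained the \textit{equivariant Gauss sum}
\begin{equation*}
\GAOA=\sum_{[x]\in\OA\backslash A}\ \sum_{y\in\OA x}e((x,y)).
\end{equation*}
It enters the dimension formula for $\OA$-invariant modular forms for the Weil representation.
The purpose of this note is to give a short proof of his main theorem, \cite[Theorem 1.1]{Ma}.

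\begin{theorem}[Ma; \S\ref{sec:odd}]\label{main}
Let $p$ be an odd prime.

$(1)$ For the cyclic form $A=\Z/p^k$ with $(x,y)=axy/p^k$, $a\in\Zpu$,
\begin{equation*}
\GAOA=
\begin{cases}
\leg{a}{p}^k\sqrt{|A|}, & p^k\equiv1 \bmod 4,\\
0, & p^k\equiv3 \bmod 4.
\end{cases}
\end{equation*}

$(2)$ Suppose that $A$ is $p$-elementary, with dimension $m>1$ and discriminant $d(A)$.
If $A$ has a nonzero isotropic vector, then
\begin{equation*}
\GAOA=
\begin{cases}
2\leg{2\delta}{p}^m\leg{d(A)}{p}\sqrt{|A|}, & p\equiv1 \bmod 4,\\
0, & p\equiv3 \bmod 4,
\end{cases}
\end{equation*}
where $\delta\in\Fp$ satisfies $\delta^2=-1$.
For the anisotropic plane the value is $(-1)^{(p+1)/2}p$.

$(3)$ If $A=C\oplus B$, with $C$ cyclic of order $p^k$, $k>1$, and $B$ $p$-elementary, then
\begin{equation*}
\GAOA=G(C,\OC)\cdot G(B,\OB).
\end{equation*}
\end{theorem}

The same argument evaluates Ma's sum of the second kind,
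\begin{equation*}
\gaoa=\sum_{[x]\in\OA\backslash A}e(-q(x))\sum_{y\in\OA x}e((x,y)).
\end{equation*}
This gives \cite[Theorem 1.2]{Ma}, with one sign corrected (Remark \ref{sign}).
We put $\varepsilon_n=1$ for $n\equiv1 \bmod 4$ and $\varepsilon_n=\sqrt{-1}$ for $n\equiv3 \bmod 4$.

\begin{theorem}[Ma; \S\ref{sec:second}]\label{second}
Let $p>3$. In the three cases of Theorem \ref{main} the following hold.

$(1)$ $\gaoa=\frac12\left(1+\leg{p}{3}^k\right)\leg{2a}{p}^k\varepsilon_{p^k}\sqrt{|A|}$.

$(2)$ If $A$ has a nonzero isotropic vector, then
\begin{equation*}
\gaoa=\left(1+\leg{p}{3}\right)\varepsilon_p^m\leg{2}{p}^m\leg{d(A)}{p}\sqrt{|A|}.
\end{equation*}
For the anisotropic plane the value is $-\leg{p}{3}p$.

$(3)$ $\gaoa=G'(C,\OC)\cdot G'(B,\OB)$.
\end{theorem}

The proof in \cite{Ma}, the only earlier one we know, adds up the contributions of the orbits.
For (2) it splits off a hyperbolic plane and uses the number of vectors of each norm in the complement,
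with separate calculations in even and odd dimension.
A third argument, on a double cover of $A\setminus\{0\}$, handles the anisotropic plane.
For (3) it determines the group $\OA$, classifies the orbits, and shows that one stratum contributes zero.

We do not compute the contribution of any orbit.
For (2) we regard the sum as the trace of the Fourier transform on invariant functions.
This transform sends the Gaussian $e(tq)$ to a multiple of $e(-t^{-1}q)$,
so the trace can be read off, in all dimensions at once, from the equation $t^2=-1$.
For (3) we regard the sum as an average of ordinary quadratic sums, one for each isometry, and factor each of them.

The ingredients are known.
The trace interpretation is in \cite[\S6]{Ma}, where it is used to apply the formulae after they have been proved.
The averaging is the usual argument for Burnside's lemma.
The Fourier transform of a Gaussian is classical (see \cite{We}).
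The fact that the Gaussians and the delta function span the invariant functions
is closely related to the lifting theorems of Bruinier--Bundschuh \cite{BB} and Scheithauer \cite[Corollary 5.5]{Sc}.
Our proof quotes only the two textbook results stated in \S\ref{sec:def}.
The supplements in \cite{Ma} on $p=2$, and on $p=3$ for $G'$, are not part of the two theorems and are not treated here.

\section{Basic definitions}\label{sec:def}

Throughout, $p$ is an odd prime and $A$ is a finite abelian $p$-group
with a nondegenerate symmetric bilinear form $(\, ,\, )\colon A\times A\to\QZ$.
Its quadratic form is $q(x)=2^{-1}(x,x)$, where $2^{-1}\in\Z_p$, and $\oplus$ denotes the orthogonal sum.
We call $A$ \textit{$p$-elementary} if $pA=0$.
Identifying $p^{-1}\Z/\Z$ with $\Fp$ by $1/p\mapsto 1$ then makes $A$ a quadratic space over $\Fp$,
and $d(A)$ is the determinant of a Gram matrix, taken modulo squares.

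The first result we quote is Gauss's formula \cite[Theorem 1.5.2]{BEW}: for $\alpha\in\Zpu$,
\begin{equation}\label{gauss}
S_k(\alpha):=\sum_{n\in\Z/p^k}e(\alpha n^2/p^k)=\leg{\alpha}{p}^k\varepsilon_{p^k}\sqrt{p^k}.
\end{equation}
In particular, $S_k(\alpha)$ depends only on $\alpha$ modulo $p$.
The second is the basic theory of a nondegenerate quadratic space over $\Fp$ \cite[Chapter IV, \S1]{Se}.
Such a space has an orthogonal basis, and its quadratic form takes every value if the dimension is at least $2$.
By Witt's theorem, nonzero vectors of equal norm lie in one orbit of the orthogonal group.

Let $V$ be the space of $\OA$-invariant complex functions on $A$.
For $f\in V$ and $\gamma\in\OA$ we put
\begin{equation*}
Ff(x)=\sum_{y\in A}e((x,y))f(y),\qquad T_A(\gamma)=\sum_{x\in A}e((x,\gamma x)).
\end{equation*}
The Fourier transform $F$ maps $V$ to itself, because $\OA$ preserves the pairing.

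\begin{lemma}\label{two}
We have
\begin{equation*}
\GAOA=\tr(F|V)=\frac{1}{|\OA|}\sum_{\gamma\in\OA}T_A(\gamma).
\end{equation*}
\end{lemma}

\begin{proof}
The characteristic functions $1_X$ of the orbits $X$ form a basis of $V$.
The diagonal entry of $F$ at $1_X$ is $F1_X(x)=\sum_{y\in X}e((x,y))$, for any $x\in X$.
This gives the first equality.
As $\gamma x$ runs evenly over $X$, the same entry equals $|X|\,|\OA|^{-1}\sum_\gamma e((x,\gamma x))$.
Averaging over $x\in X$ and summing over $X$ gives the second.
\end{proof}

\section{Nondyadic case}\label{sec:odd}

In this section we prove the three parts of Theorem \ref{main} in turn.

\subsection{Cyclic forms}\label{ssec:cyclic}

The only square roots of $1$ modulo $p^k$ are $\pm1$, so $\OA=\{\pm1\}$.
By Lemma \ref{two},
\begin{equation*}
\GAOA=\tfrac12\bigl(S_k(a)+S_k(-a)\bigr)={\rm Re}\,S_k(a),
\end{equation*}
and \eqref{gauss} gives part (1).

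\subsection{$p$-elementary forms}\label{ssec:elementary}

Let $A$ be $p$-elementary of dimension $m>1$. Consider the invariant functions
\begin{equation*}
f_t(x)=e(tq(x))\quad(t\in\Fp),\qquad f_\infty=1_{\{0\}}.
\end{equation*}
For $t\in\Fpu$ we have $tq(y)+(x,y)=tq(y+t^{-1}x)-t^{-1}q(x)$.
This identity and the orthogonality of characters give
\begin{equation}\label{fourier}
Ff_t=\tau(t)f_{-1/t}\quad(t\in\Fpu),\qquad Ff_0=|A|f_\infty,\qquad Ff_\infty=f_0,
\end{equation}
where, by \eqref{gauss} applied in an orthogonal basis,
\begin{equation}\label{tau}
\tau(t):=\sum_{y\in A}e(tq(y))=\varepsilon_p^m\leg{2t}{p}^m\leg{d(A)}{p}\sqrt{|A|}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} (2)]
The $f_t$ with $t\in\Fp$ are the pullbacks of the characters of $p^{-1}\Z/\Z$ under the surjection $q$.
So they form a basis of the functions that are constant on the fibers of $q$.
By Witt's theorem these fibers are the orbits,
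except that $q^{-1}(0)$ splits into $\{0\}$ and one other orbit when $A$ is isotropic.

If $A$ is isotropic, the $f_t$ with $t\in\Fp\cup\{\infty\}$ therefore form a basis of $V$.
By Lemma \ref{two} and \eqref{fourier},
\begin{equation*}
\GAOA=\sum_{t^2=-1}\tau(t).
\end{equation*}
For $p\equiv3 \bmod 4$ the sum is empty.
For $p\equiv1 \bmod 4$ it is $\tau(\delta)+\tau(-\delta)=2\tau(\delta)$, which is the stated value by \eqref{tau}.

If $A$ is the anisotropic plane, the $f_t$ with $t\in\Fp$ already form a basis of $V$,
and $\sum_{t\in\Fp}f_t=pf_\infty$.
Thus $Ff_0=p\sum_{t\in\Fp}f_t$, which contributes a diagonal entry $p$.
Anisotropy means that $-d(A)$ is a nonsquare, so \eqref{tau} gives $\tau(t)=\leg{-d(A)}{p}p=-p$. Hence
\begin{equation*}
\GAOA=p+\sum_{t^2=-1}(-p)=-\leg{-1}{p}p=(-1)^{(p+1)/2}p. \qedhere
\end{equation*}
\end{proof}

\subsection{Product formula}\label{ssec:product}

Let $A=C\oplus B$ be as in part (3), and let $c$ be a generator of $C$, with $(c,c)=a/p^k$.

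\begin{proposition}\label{factor}
There is a surjective homomorphism $\OA\to\OC\times\OB$, $\gamma\mapsto(s,g)$, such that
\begin{equation*}
T_A(\gamma)=T_C(s)\cdot T_B(g).
\end{equation*}
\end{proposition}

\begin{proof}
An isometry $\gamma$ preserves the subgroups
\begin{equation*}
H=p^{k-1}A=p^{k-1}C,\qquad K=\{x\in A\mid px=0\}=H\oplus B.
\end{equation*}
Since $k>1$, we have $(H,K)=0$.
So $\gamma$ induces an isometry $g$ of $K/H=B$, characterized by $\gamma w\in gw+H$ for $w\in B$.
Next write $\gamma c=uc+v$ with $u\in\Z$ and $v\in B$.
Multiplying $(c,c)=u^2(c,c)+(v,v)$ by $p^{k-1}$ gives $u^2\equiv1 \bmod p$.
Thus $u\equiv s \bmod p$ for a sign $s\in\{\pm1\}=\OC$, and $\gamma$ acts on $H$ by $s$.
The map $\gamma\mapsto(s,g)$ records the action on $H$ and on $K/H$, so it is a homomorphism.
It is surjective because it is the identity on the subgroup $\OC\times\OB$ of $\OA$.

For $x=nc+w$ with $n\in\Z/p^k$ and $w\in B$ we have
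\begin{equation}\label{expand}
(x,\gamma x)=ua\,n^2/p^k+n\bigl((c,\gamma w)+(w,\gamma c)\bigr)+(w,gw).
\end{equation}
The coefficient of $n$ is killed by $p$, because $pw=0$.
As $2ua$ is a unit, we may write this coefficient as $2ua\,b_w/p$ with $b_w\in\Z$.
Since $2(k-1)\geq k$, completing the square gives
\begin{equation*}
(x,\gamma x)=ua\,(n+p^{k-1}b_w)^2/p^k+(w,gw)\quad\text{in }\QZ.
\end{equation*}
Summing $e((x,\gamma x))$ over $n$ and then over $w$, we get $T_A(\gamma)=S_k(ua)\,T_B(g)$.
Finally, $S_k(ua)=S_k(sa)=T_C(s)$ by \eqref{gauss}.
\end{proof}

The fibers of a surjective homomorphism have equal size.
So the average of $T_A$ over $\OA$ is the product of the averages of $T_C$ over $\OC$ and of $T_B$ over $\OB$.
By Lemma \ref{two} this is part (3), and Theorem \ref{main} is proved.

\section{Equivariant Gauss sum of the second kind}\label{sec:second}

In this section $p>3$, and we prove Theorem \ref{second}. Put
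\begin{equation*}
F'f(x)=e(-q(x))Ff(x),\qquad T'_A(\gamma)=\sum_{x\in A}e((x,\gamma x)-q(x)).
\end{equation*}
Since $e(-q(x))$ is constant on each orbit, the proof of Lemma \ref{two} shows that
$\gaoa$ equals both $\tr(F'|V)$ and the average of $T'_A$ over $\OA$.
Recall that $\leg{-3}{p}=\leg{p}{3}$.

\subsection{Cyclic forms}

The average of $T'_A$ over $\{\pm1\}$ is $\frac12\bigl(S_k(a/2)+S_k(-3a/2)\bigr)$.
Part (1) follows from \eqref{gauss}.

\subsection{$p$-elementary forms}

Multiplying \eqref{fourier} by $f_{-1}=e(-q)$ gives
\begin{equation*}
F'f_t=\tau(t)f_{-1-1/t}\quad(t\in\Fpu),\qquad F'f_0=|A|f_\infty,\qquad F'f_\infty=f_{-1}.
\end{equation*}
The fixed points of $t\mapsto-1-1/t$ are the $1+\leg{p}{3}$ roots of $t^2+t+1$ in $\Fp$.
Each root satisfies $t=t^4$, so it is a square and $\tau(t)=\tau(1)$.
We take the trace in the bases of \S\ref{ssec:elementary}.
It is $\left(1+\leg{p}{3}\right)\tau(1)$ if $A$ is isotropic,
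and $p-\left(1+\leg{p}{3}\right)p$ if $A$ is the anisotropic plane.
With \eqref{tau} this proves part (2).

\begin{remark}\label{sign}
For $p\equiv1 \bmod 3$, the formula printed in \cite[Theorem 1.2 (2)]{Ma} contains the factor $\leg{2\delta}{p}^m$,
with $\delta$ a primitive sixth root of unity.
It should be $\leg{-2\delta}{p}^m=\leg{2}{p}^m$, which is also what the calculation in \cite[\S5.2]{Ma} yields.
The difference matters only when $m$ is odd and $p\equiv7 \bmod 12$.
After this correction the two statements agree, because
$e(m^2(p-1)^2/16)\leg{-1}{p}^{[m/2]}=\varepsilon_p^m$.
\end{remark}

\subsection{Product formula}

Subtract $q(x)=2^{-1}an^2/p^k+q(w)$ from \eqref{expand}.
This replaces $(w,gw)$ by $(w,gw)-q(w)$, and $ua$ by $(u-2^{-1})a$.
The new leading coefficient is congruent to $a/2$ or $-3a/2$ modulo $p$, so it is still a unit.
Completing the square as before, we obtain
\begin{equation*}
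T'_A(\gamma)=S_k\bigl((s-2^{-1})a\bigr)\,T'_B(g)=T'_C(s)\cdot T'_B(g).
\end{equation*}
Averaging over $\gamma$ proves part (3).

\end{document}
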